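\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{quest}{Question}[section]

\title{Sharp rigidity theorems for Riemannian manifolds with $\kappa$-nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp form of rigidity statements of Gorodski and Guimar\~aes on complete manifolds with nontrivial $\kappa$-nullity. For $\kappa=0$, conullity~$2$ and positive scalar curvature force the universal covering to split off a Euclidean factor of codimension~$3$, and irreducible $3$-dimensional examples exist. This answers their question in every dimension. For $\kappa=-1$, we classify the manifolds of finite volume, with no condition on the index of nullity or on the scalar curvature. For $\kappa=+1$ and conullity~$2$, constant scalar curvature $s$ forces local homogeneity if and only if $s\geq6/5$.
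\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold may look like a space form in some directions only. Locally this is a flexible condition, as the theory of semi-symmetric spaces shows~\cite{BKV}, and one asks how much of the flexibility survives under global assumptions.

Let $M$ be a connected Riemannian $n$-manifold with curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and scalar curvature~$s$. For $\kappa\in\R$, its \emph{$\kappa$-nullity} at $p$ is
\[ \N_\kappa|_p=\{z\in T_pM: R(x,y)z=\kappa(\langle y,z\rangle x-\langle x,z\rangle y)\text{ for all }x,y\}. \]
We write $\nu_\kappa=\dim\N_\kappa$ and call $n-\nu_\kappa$ the \emph{$\kappa$-conullity}. Gorodski and Guimar\~aes~\cite{GG} stated rigidity theorems for each sign of~$\kappa$. We remove hypotheses from these theorems and determine exactly how far the rigidity goes. In two cases the answer includes examples that their statements exclude. References to~\cite{GG} are to the arXiv version.

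\subsection{Results with $\kappa=+1$}

According to \cite[Thm.~1.1]{GG}, a simply-connected complete manifold with constant $(+1)$-conullity~$2$ and constant scalar curvature is a Sasakian space form. The proof there assumes that an endomorphism with square $-I$ is skew-symmetric. In fact the answer depends on the value of~$s$.

\begin{thm}\label{plus}
\begin{enumerate}[(a)]
\item Let $M$ be simply-connected and complete, with constant $(+1)$-conullity~$2$ and constant scalar curvature $s\geq6/5$. Then $M$ is a Berger $3$-sphere, or $s=2$ and $M$ is $SU(2)$ with a left-invariant metric.
\item For every $s<6/5$ there is a complete metric with constant $(+1)$-conullity~$2$ and constant scalar curvature $s$ which is not locally homogeneous. It is defined on $S^3$ if $s>-2$, and on $\R^3$ if $s\leq-2$.
\end{enumerate}
\end{thm}

The metrics in (b) are curvature homogeneous. Inhomogeneous curvature homogeneous deformations of Berger metrics are attributed to Bryant in~\cite{BFZ}, and our examples may overlap with his. The point of Theorem~\ref{plus} is the exact threshold.

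\subsection{Results with $\kappa=0$}

Let $M$ be simply-connected and complete with $0$-conullity~$2$. If $s$ has a positive lower bound, then $M$ is the product of $\R^{n-2}$ and a surface diffeomorphic to $S^2$; see~\cite{FZ1} and \cite[Thm.~1.2]{GG}. If only $s>0$, which here is the same as nonnegative sectional curvature, Brooks~\cite[Thm.~1]{Br} showed that $M$ is reducible or diffeomorphic to~$\R^n$. Question~1.1 of~\cite{GG} asks whether $M$ can be irreducible. The next two theorems show that this happens if and only if $n\leq3$.

\begin{thm}\label{zero}
Let $M$ be a simply-connected complete $n$-manifold, $n\geq3$, with $0$-conullity~$2$ and $s>0$ everywhere. Then $M$ is isometric to one of the following:
\begin{enumerate}[(a)]
\item $\Sigma\times\R^{n-2}$, where $\Sigma$ is a surface;
\item $N\times\R^{n-3}$, where $N$ is an irreducible $3$-manifold of Euclidean volume growth, containing a complete geodesic $\gamma$ along which $t^2s(\gamma(t))$ is bounded.
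\end{enumerate}
\end{thm}

Below, $d_o$ denotes the distance to a fixed point~$o$.

\begin{thm}\label{example}
There is a complete irreducible real-analytic metric on $\R^3$ with constant $0$-conullity~$2$ and $\inf\,(1+d_o)^2s>0$.
\end{thm}

\begin{cor}\label{decay}
If, in Theorem~\ref{zero}, $d_o^2s\to\infty$ at infinity, then $M=\Sigma\times\R^{n-2}$ with $\Sigma$ diffeomorphic to $S^2$. The exponent $2$ cannot be increased.
\end{cor}

When the curvature is bounded, a different method allows flat points and conullity~$3$.

\begin{thm}\label{bounded}
Let $M$ be a simply-connected complete $n$-manifold, $n\geq3$, with bounded nonnegative sectional curvature and $0$-conullity at most~$3$ everywhere. Then $M$ is isometric to $N^3\times\R^{n-3}$.
\end{thm}

Florit and Ziller~\cite{FZ2} proved this for the universal coverings of compact geometric graph manifolds. For bounded curvature, Theorem~\ref{bounded} also rules out the irreducible metrics on $\R^4$ left open by \cite[Thm.~2]{Br}. We have not been able to prove the natural common generalization of the two splitting results.

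\begin{quest}
Does Theorem~\ref{bounded} hold without the upper curvature bound?
\end{quest}

\subsection{Results with $\kappa=-1$}

For $k\geq1$, let $\mathrm{Sol}_k$ be $\R\times\R^k\times\R^k$ with the metric $dt^2+e^{2t}|du|^2+e^{-2t}|dv|^2$. Next, let $\pi:T^1H^{k+1}\to H^{k+1}$ be the unit tangent bundle of hyperbolic space, and let $v$ be the tautological section of $\pi^*TH^{k+1}$. Define a $1$-form $\theta$ and $v^\perp$-valued $1$-forms $x$, $y$ by $d\pi=\theta v+x$ and $\nabla v=y$, and put
\[ g_\mu=\theta^2+(1+\mu)|x|^2+\mu|y|^2,\qquad\mu>0. \]

\begin{thm}\label{minus}
Let $M$ be a complete $n$-manifold of finite volume with $\nu_{-1}\geq1$ everywhere. Then either $M$ has constant curvature $-1$, or $n=2k+1$ and $M$ is locally isometric to $\mathrm{Sol}_k$ or to some $(T^1H^{k+1},g_\mu)$. Conversely, these homogeneous spaces have $\nu_{-1}=1$ and admit compact quotients.
\end{thm}

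The case $n=3$ is in \cite{SW} and \cite[Thm.~1.4]{GG}. The latter also treats conullity~$2$ under a condition on~$s$. The case $\nu_{-1}\equiv1$, $n\geq4$ is the subject of \cite[Thm.~1.5]{GG}, which lists only $\mathrm{Sol}_k$. The metrics $g_\mu$ are lost there because recurrence is applied to the Christoffel symbols of a local frame, which are not functions on~$M$. Up to homothety, these metrics are known in contact metric geometry~\cite{BKP,Bo}.

\section{Preliminaries}

Let $M$ be complete and let $\Omega$ be the open set where $\nu_\kappa$ is minimal. On $\Omega$, the distribution $\N=\N_\kappa$ has complete totally geodesic leaves~\cite{Ma}. Put $\D=\N^\perp$, and write $X^h$ for the $\D$-component of~$X$. The \emph{splitting tensor} is $C_TX=-(\nabla_XT)^h$, for $T\in\N$ and $X\in\D$.

We recall some facts from \cite[\S2]{GG}. Let $T$ be the unit tangent of a geodesic in a leaf, and let $S\in\N$ be parallel along it. In a parallel frame,
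\begin{equation}\label{riccati}
C_S'=C_SC_T+\kappa\langle S,T\rangle I.
\end{equation}
Let $J(t)$ solve $J''+\kappa J=0$ with $J(0)=I$ and $J'(0)=-C_T(0)$. It is invertible for all $t$, it is the linear holonomy of the foliation along the geodesic, and
\begin{equation}\label{solution}
C_T(t)=-J'(t)J(t)^{-1},\qquad C_S(t)=C_S(0)J(t)^{-1}\ \text{ if }\kappa\langle S,T\rangle=0.
\end{equation}
Thus $C_T$ has no real eigenvalue if $\kappa=1$, and no nonzero real eigenvalue if $\kappa=0$.

Suppose now that $\D$ has rank~$2$, and let $K$ be its sectional curvature. Every plane in $\mathrm{End}(\D_p)$ contains a nonzero symmetric element. It follows, as in~\cite{FZ1}, that $n=3$ if $\kappa=1$ and $\N\neq0$, and that $T\mapsto C_T$ has rank at most~$1$ if $\kappa=0$.

Let $T$ be a unit section of $\N$ such that $C_S=0$ for all $S\in\N$ orthogonal to~$T$. Let $e_1,e_2$ be an orthonormal frame of $\D$, and let $e^0,e^1,e^2$ be the forms dual to $T,e_1,e_2$. Put
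\[ \eta^j=\langle\nabla T,e_j\rangle,\quad\phi=\langle\nabla e_1,e_2\rangle,\quad\omega=e^1+ie^2,\quad\eta=\eta^1+i\eta^2. \]
Cartan's structure equations give
\begin{equation}\label{structure}
\begin{gathered}
d\omega=-i\phi\wedge\omega-\eta\wedge e^0,\qquad d\eta=-i\phi\wedge\eta+\kappa\,\omega\wedge e^0,\\
d\phi=-Ke^1\wedge e^2-\eta^1\wedge\eta^2,
\end{gathered}
\end{equation}
and, if $n=3$,
\begin{equation}\label{contact}
de^0=\eta^1\wedge e^1+\eta^2\wedge e^2.
\end{equation}
Conversely, suppose that an orthonormal coframe of a $3$-manifold satisfies \eqref{structure} and~\eqref{contact} for some $\phi$, $\eta$, $K$. Then $T\in\N_\kappa$, $s=2K+4\kappa$, and the conullity is $2$ wherever $K\neq\kappa$.

\section{Manifolds with $(+1)$-conullity $2$}

In this section we prove Theorem~\ref{plus}. Put
\[ \epsilon=\frac{2-s}4=-\frac{K+1}2,\qquad a=\frac{1-\epsilon}2,\qquad b=\frac{1+\epsilon}2, \]
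so that $s\geq6/5$ means $\epsilon\leq1/5$. Set $\alpha_\pm=\omega\pm i\eta$ and $A_\pm=\frac i2\alpha_\pm\wedge\bar\alpha_\pm$. The first line of \eqref{structure} and equation~\eqref{contact} are equivalent to
\begin{equation}\label{pm}
d\alpha_\pm=-i(\phi\pm e^0)\wedge\alpha_\pm,\qquad 2de^0=A_--A_+.
\end{equation}
Also $A_++A_-=2(e^1\wedge e^2+\eta^1\wedge\eta^2)$.

\subsection{The case $s\geq6/5$}

Orient $\D$. Since $C=C_T$ is nowhere symmetric, we can choose $T$ so that $de^0$ is a positive multiple of $e^1\wedge e^2$. Since $s$ is constant, $\tr C=0$ and $\det C=1$ \cite[Lem.~2.1]{GG}. Hence $\eta^1\wedge\eta^2=e^1\wedge e^2$ and $\alpha_\pm\circ C=\pm i\alpha_\pm$.

Write $\alpha=\alpha_-$ and $A=A_-=2e^1\wedge e^2+de^0$, which vanishes nowhere. Then $\bar\alpha_+=\sigma\alpha$ for a complex function~$\sigma$. Put $\lambda=|\sigma|^2$ and $\psi=\phi-e^0$. We have $4e^1\wedge e^2=(1-\lambda)A$, so $\lambda<1$, and
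\[ 2de^0=(1+\lambda)A,\quad d\alpha=-i\psi\wedge\alpha,\quad 2d\phi=FA,\quad d\psi=-GA, \]
where $F=\epsilon(1-\lambda)$ and $G=a+b\lambda$. In particular $\lambda$ is determined by $|de^0|$, so it is invariant under local isometries.

\begin{lem}
If $\epsilon<1$, then $M$ is compact.
\end{lem}

\begin{proof}
Since $|\omega|\leq|\alpha|$, the metric $\hat g=(e^0)^2+|\alpha|^2$ is complete. The field $T$ is a unit Killing field for~$\hat g$, and the local quotients have curvature $G\geq c:=\min(a,1)>0$. In the isometry group of $\hat g$, the flow of $T$ either is a closed copy of $\R$ or has compact closure.

In the first case, $M$ is a principal $\R$-bundle over a surface, which is compact by Myers' theorem. Pulling $de^0$ back by a section gives an exact area form, which is impossible.

In the second case, let $O$ be the closure of an orbit. A shortest geodesic from $O$ is orthogonal to $T$ and has no interior focal point of the orbit. So its length is at most $\pi/\sqrt c$ (cf.~\cite{He}). As $O$ is compact, so is~$M$.
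\end{proof}

Differentiating $\bar\alpha_+=\sigma\alpha$ three times, we obtain functions $\sigma_1,\sigma_2,\sigma_3$ with
\begin{equation}\label{sigma}
\begin{aligned}
d\sigma&=2i\sigma\phi+\sigma_1\alpha,\\
d\sigma_1&=i\sigma_1(2\phi+\psi)+\sigma_2\alpha-\tfrac12F\sigma\bar\alpha,\\
d\sigma_2&=2i\sigma_2(\phi+\psi)+\sigma_3\alpha+\tfrac12(G-2F+\epsilon\lambda)\sigma_1\bar\alpha.
\end{aligned}
\end{equation}
The forms $\zeta_1=\bar\sigma\sigma_1\alpha$ and $\zeta_2=\bar\sigma_1\sigma_2\alpha$ do not depend on the oriented frame, and
\begin{align*}
d\zeta_1&=\big(|\sigma_1|^2-\tfrac12F\lambda\big)\,\bar\alpha\wedge\alpha,\\
d\zeta_2&=\big(|\sigma_2|^2+\tfrac14(1-5\epsilon+(1+7\epsilon)\lambda)|\sigma_1|^2\big)\,\bar\alpha\wedge\alpha.
\end{align*}
Since $\zeta_j\wedge de^0=0$, Stokes' theorem gives $\int_Md\zeta_j\wedge e^0=0$.

If $\epsilon\leq0$, the first integral gives $\sigma_1=0$ and $\epsilon\sigma=0$. If $0<\epsilon\leq1/5$, the second gives $\sigma_1=0$ on the open set $\{\sigma\neq0\}$. By \eqref{sigma}, $F\sigma=0$ on that set, so it is empty.

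If $\sigma\equiv0$, then $\eta=i\omega$. So $M$ is a compact simply-connected Sasakian $3$-manifold of constant scalar curvature, that is, a Berger sphere. Otherwise $\epsilon=0$ and $\lambda$ is a positive constant. Choose a global frame in which $\sigma>0$. Then $\phi=0$, and the coframe $e^0,e^1,e^2$ has constant structure functions. So $M$ is a compact simply-connected Lie group with a left-invariant metric. This proves~(a).

\subsection{The case $s<6/5$}

Suppose that functions $V<U$ on a domain of the $z$-plane satisfy
\begin{equation}\label{liouville}
-\Delta U=ae^{2U}+be^{2V},\qquad-\Delta V=be^{2U}+ae^{2V}.
\end{equation}
On the product of the domain with the $t$-line, put
\[ \alpha_-=e^{U+it}dz,\quad\alpha_+=e^{V-it}d\bar z,\quad e^0=dt-\tfrac12{*d}(U+V),\quad\phi=\tfrac12{*d}(U-V). \]
Then \eqref{pm} holds, $\eta^1\wedge\eta^2=e^1\wedge e^2\neq0$ and $d\phi=2\epsilon\,e^1\wedge e^2$. Hence
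\[ g=(e^0)^2+\tfrac14|\alpha_++\alpha_-|^2 \]
has $(+1)$-conullity~$2$ and scalar curvature $2-4\epsilon$. Its invariant $\lambda$ is $e^{2(V-U)}$.

For $\lambda_0\in[0,1]$, substitute $e^{2V}=\lambda_0e^{2W}$ and $\Delta V=\Delta W$ in~\eqref{liouville}, and take the maximal radial solution with $U(0)=W(0)=0$. It depends continuously on~$\lambda_0$. Write $z=e^{r+iy}$, $u=U+r$ and $w=W+r$. Then $u',w'\to1$ as $r\to-\infty$, and
\[ u''=-(a+b\lambda)e^{2u},\qquad w''=-(b+a\lambda)e^{2u},\qquad\lambda=\lambda_0e^{2(w-u)}. \]
Since $(w-u)''=-\epsilon(1-\lambda)e^{2u}$, the function $\lambda$ is nonincreasing. It is strictly decreasing if $0<\lambda_0<1$, and then $g$ is not locally homogeneous. Moreover $w$ is concave, and
\begin{equation}\label{energy}
u'^2+(a+b\lambda)e^{2u}\leq1,
\end{equation}
because the left side has derivative $b\lambda'e^{2u}$. Equality holds if $\lambda_0=0$. It remains to choose $\lambda_0\in(0,1)$ so as to get a complete manifold.

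\emph{Suppose $\epsilon\geq1$}, so that $a\leq0$. If $u'\geq1/2$ on the whole interval of definition, then $u\to\infty$ at its right end, and \eqref{energy} gives $\int e^u\,dr=\infty$. This applies to $\lambda_0=0$, for which it follows that $w'(r_0)<-1$ at some~$r_0$. By continuity and concavity, $\int e^{2w}dr$ is bounded uniformly for small~$\lambda_0$. So
\[ u'\geq1-b\lambda_0\int e^{2w}dr\geq\tfrac12 \]
for small $\lambda_0>0$, and $e^{2U}|dz|^2$ is complete. Since $\lambda\leq\lambda_0<1$, the metric $g$ is bi-Lipschitz to $(e^0)^2+e^{2U}|dz|^2$. So $g$ is a complete metric on~$\R^3$.

\emph{Suppose $1/5<\epsilon<1$}, so that $a>0$. Now $u$ is concave, the solution is global, and $u'$ is eventually negative. Thus $e^{2u}$ decays exponentially, locally uniformly in~$\lambda_0$. So $p=-\lim_{r\to\infty}u'>0$ and $q=-\lim_{r\to\infty}w'$ are continuous in~$\lambda_0$. For $\lambda_0=1$ we have $q=p$. For $\lambda_0=0$ we have $p=1$ and $\int e^{2u}dr=2/a$, so
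\[ q=\frac{2b}a-1=\frac{1+3\epsilon}{1-\epsilon}>2. \]
Hence we can fix $\lambda_0\in(0,1)$ with $q=2p$.

With $v=V+r$ and $\vartheta=t+y$, the metric is
\[ g=\big(d\vartheta-\tfrac12(u'+v')dy\big)^2+\tfrac14\big|e^{u+i\vartheta}(dr+i\,dy)+e^{v-i\vartheta}(dr-i\,dy)\big|^2. \]
It is invariant under the translations $\ell_1=(2\pi,2\pi)$ and $\ell_2=(2\pi/p,-3\pi)$ of $(y,\vartheta)$, so it descends to $\R\times T^2$. Modulo $\ell_1$, it extends smoothly over the axis $z=0$, and $\ell_2$ acts there as a screw motion with nonzero translation.

Modulo $\ell_2$, use the coordinates $\zeta=e^{-p(r+iy)}$ and $\tau=\vartheta+\frac32py$, and put $\hat U=u+pr$, $\hat V=v+2pr$. Then
\[ g=\big(d\tau-\tfrac12{*d}(\hat U+\hat V)\big)^2+\frac1{4p^2}\big|e^{\hat U+i\tau}d\zeta+e^{\hat V-i\tau}\bar\zeta\,d\bar\zeta\big|^2. \]
The functions $\hat U,\hat V$ are bounded near $\zeta=0$, and their Laplacians are constant linear combinations of $e^{2\hat U}$ and $|\zeta|^2e^{2\hat V}$. By elliptic regularity they extend smoothly over $\zeta=0$, and so does~$g$. Again $\ell_1$ acts as a screw motion with nonzero translation. We have thus closed $\R\times T^2$ by two solid tori whose meridians form a basis of the lattice. The result is $S^3$, and Theorem~\ref{plus} is proved.

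\section{Manifolds with $0$-conullity $2$}

\subsection{An irreducible example}

We prove Theorem~\ref{example}. Fix $k>1$, and let $(r,\varphi)$ be polar coordinates on the disk $r<\pi/2k$. Put
\begin{gather*}
\rho=\frac{\sin kr}k,\qquad c=\cos kr,\qquad y=\frac\rho{c^5},\qquad w=\frac{(k^2-1)\rho^2}{4c^4},\\
q=y'-w,\qquad\beta=c^{-4}+w.
\end{gather*}
Since $y'=(c^2+5k^2\rho^2)/c^6$, we have $y'/2\leq q\leq y'$. Using $(w\rho^2)'=(k^2-1)y\rho^2$, we get
\begin{equation}\label{ode}
(y\rho)'=\rho(\beta+q),\qquad(\rho\beta)'=cq-y\rho.
\end{equation}
On the product of the disk with the $t$-line, define $\eta^1=dr$, $\eta^2=\rho\,d\varphi$, $\phi=c\,d\varphi$ and
\[ e^0=dt+y\eta^2,\qquad e^1=t\eta^1+\beta\eta^2,\qquad e^2=-q\eta^1+t\eta^2. \]
Let $g=\sum(e^j)^2$. Note that $e^1\wedge e^2=(t^2+\beta q)\,\eta^1\wedge\eta^2$.

The metric $g$ is analytic and positive definite at $r=0$. Indeed, $\beta$ and $q$ are even in $r$ and equal to $1$ at~$0$. We have $e^0=dt+c^{-5}\rho^2d\varphi$, and
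\[ e^{i\varphi}\omega=(t-iq)\,e^{i\varphi}\eta+\frac{\beta-q}{\rho^2}\,(\rho e^{i\varphi})\,(\rho^2d\varphi). \]
Every factor here is analytic, and $e^{i\varphi}\eta=d(re^{i\varphi})$ at the origin.

By \eqref{ode}, equations \eqref{structure} and \eqref{contact} hold with $\kappa=0$ and
\[ K=\frac{k^2-1}{t^2+\beta q}>0. \]
So the $0$-conullity is $2$ everywhere. If $g$ were reducible, it would have a parallel vector field spanning the nullity. This is excluded by $\eta\neq0$.

Finally, let $f=\frac12t^2+\int_0^ryq\,dr$. Then $f\geq\frac14(t^2+y^2)$, so $f$ is proper. Also $df=te^0-ye^2$, so $|df|^2\leq4f$. Hence $g$ is complete, and $f\leq d_o^2$, where $o$ is the origin. Since $\beta q=O(c^{-10})=O(1+y^2)$, the function $(1+d_o^2)K$ has a positive lower bound. This completes the proof.

\subsection{The splitting}

We now prove Theorem~\ref{zero}. The sectional curvature of $M$ is nonnegative. By \eqref{solution}, the open set $U=\{C\neq0\}$ is a union of leaves. On $U$, the subbundle $\Z=\ker C$ has corank one in~$\N$. Let $T\in\N$ be a unit normal to it. Call a point of $U$ \emph{elliptic} if $C_T$ has nonreal eigenvalues there. At the other points of $U$, $C_T$ is nilpotent.

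Orient $\D$, and let $X^\perp$ be the rotation of $X\in\D$ by $\pi/2$. The quadratic form $Q(X)=\langle C_TX,X^\perp\rangle$ is nonzero and semidefinite, since otherwise $C_T$ would be diagonalizable over~$\R$, hence zero. We fix the sign of $T$ by $Q\geq0$.

The first lemma adapts the argument of \cite[\S3.2]{GG}; see also~\cite{VH}.

\begin{lem}\label{parallel}
The bundle $\Z$ is parallel on $U$, and every component of $U$ contains an elliptic point.
\end{lem}

\begin{proof}
Let $\tau$ be the $\Z$-component of $\nabla T$. We must show $\tau=0$. For $S\in\Z$, the $\D$-component of $R(\cdot,\cdot)S=0$ gives $\tau\wedge\eta^j=0$. Hence $\tau=0$ at elliptic points. The $\Z$-component of $R(\cdot,\cdot)T=0$ says that $\tau$ is closed for the induced connection on~$\Z$.

Let $W$ be either $\{\tau\neq0\}$ or a component of $U$ without elliptic points, and suppose $W\neq\varnothing$. On $W$, take $e_1\in\ker C_T$, so that $\eta^2=0$ and $\eta^1=ae^2$ with $a\neq0$. By \eqref{structure}, $\phi=\beta e^2$ for some function~$\beta$. Then $de^2=\beta e^1\wedge e^2$ and $d\eta^1=0$, and therefore
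\[ \nabla_{e_1}e_1=0,\qquad e_1(a)=-\beta a,\qquad e_1(\beta)+\beta^2=-K. \]
Moreover $\tau=\eta^1V$ for a section $V$ of $\Z$, and $e_1(|V|^2)=0$ because $\tau$ and $\eta^1$ are closed.

Along a maximal integral geodesic of $e_1$ in $W$, the function $j=1/|a|$ satisfies $j''=-Kj<0$. So $j$ is bounded on bounded intervals. Thus $|C|=1/j$ cannot tend to zero in finite time, and neither can $|\tau|=|V|/j$ if $V\neq0$. The geodesic therefore stays in $W$ for all time. But there is no positive strictly concave function on~$\R$.
\end{proof}

The main point is that $U$ is connected. We deduce this from a convexity property of the complement of a component $U_1$ of~$U$.

\begin{lem}\label{barrier}
Let $p\in\partial U_1$. Let $F$ be smooth near $p$, with $F(p)=0$, $dF_p\neq0$ and $F\leq0$ on~$U_1$. Then $\nabla^2F(v,v)\leq0$ for all $v\in\ker dF_p$.
\end{lem}

\begin{proof}
Suppose $\nabla^2F(v,v)>0$. The leaf through $p$ lies in $\overline{U_1}$. Hence $\nabla F(p)\in\D$ and $v\notin\N$. So a small disk $\Sigma$ parametrized by $(x,y)\mapsto\exp_p(xv+y\nabla F(p))$ is transversal to~$\N$. For some $\varepsilon>0$ we have $y\leq-2\varepsilon x^2$ on $\Sigma\cap U_1$. Put $h=y+\varepsilon x^2$. The open sets
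\[ \Sigma_\delta=\Sigma\cap U_1\cap\{h>-\delta\}\subset\{-\delta<h\leq-\varepsilon x^2\} \]
are nonempty, and they shrink to $p$ as $\delta\to0$.

For a function $f$ on $\Sigma$ and a section $\xi$ of $\D|_\Sigma$, define $f^\sharp\in\D$ and $B_\xi\in\mathrm{End}(\D)$ by
\[ \langle f^\sharp,Z\rangle=df(Z),\qquad B_\xi(Z^h)=(\nabla_Z\xi)^h\qquad(Z\in T\Sigma). \]
Then $B_{f\xi}=fB_\xi+\langle f^\sharp,\cdot\rangle\xi$. So, for $\xi=\mu h^\sharp$, the symmetry of $B_\xi$ is a linear first order equation for $\mu$ along the level curves of~$h$. Solve it with $\mu=1$ on the $y$-axis.

Since $C_p=0$, the vector $\nabla_v\xi$ lies in $\D$. As the $x$-axis is a geodesic,
\[ \langle B_\xi v^h,v^h\rangle=\partial_x\langle\xi,\partial_x\rangle|_p=\partial_x(\mu\,\partial_xh)|_p=2\varepsilon>0. \]
Also $\xi_p\perp v^h$. Hence $B_\xi+\Lambda\langle h^\sharp,\cdot\rangle\xi$ is symmetric and positive definite on a fixed neighborhood of $p$, for all large~$\Lambda$. Put $\zeta=\max(h+\delta,0)^3\xi$. On $\Sigma_\delta$ we have $3/(h+\delta)\geq3/\delta$. So, for small $\delta$, the endomorphism $B_\zeta$ is symmetric and positive definite on~$\Sigma_\delta$.

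Define a $1$-form on $\Sigma$ by $\alpha(Z)=\langle\nabla_ZT,\zeta\rangle$ on $\Sigma_\delta$ and $\alpha=0$ elsewhere. By Lemma~\ref{parallel}, $\nabla_ZT=-C_TZ^h$, and the derivative of $C_T$ is $(\nabla C)_T$, which is bounded. Since $C$ vanishes on $\partial U_1$, the form $\alpha$ is Lipschitz. It has compact support, so $\int_\Sigma d\alpha=0$.

At a point of $\Sigma_\delta$, let $e_1,e_2$ be a positive orthonormal eigenbasis of $B_\zeta$, with eigenvalues $b_1,b_2>0$. Take $Z_j\in T\Sigma$ with $Z_j^h=e_j$. Since $R(Z_1,Z_2)T=0$,
\[ d\alpha(Z_1,Z_2)=-b_1\langle C_Te_2,e_1\rangle+b_2\langle C_Te_1,e_2\rangle=b_1Q(e_2)+b_2Q(e_1)>0. \]
Outside $\Sigma_\delta$, $d\alpha=0$ almost everywhere. This is a contradiction.
\end{proof}

\begin{lem}\label{concave}
The function $f=\mathrm{dist}(\cdot,U_1)$ is concave along every geodesic $\gamma$ in $M\setminus\overline{U_1}$.
\end{lem}

\begin{proof}
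Otherwise, after shifting the parameter, there is a smooth $\ell\leq f\circ\gamma$ near $0$ with $\ell(0)=f(\gamma(0))$ and $\ell''(0)>0$. Let $c:[0,1]\to M$ be a shortest geodesic from $\overline{U_1}$ to $\gamma(0)$. Let $p=c(0)$, let $\nu$ be the unit initial direction, and let $P_r$ be parallel transport along~$c$. Put $w=P_1^{-1}\gamma'(0)$ and $v=w-\langle w,\nu\rangle\nu$.

For small $X\in T_pM$ and $t$, let $L(X,t)$ be the length of the curve
\[ r\mapsto\exp_{c(r)}P_r\big((1-r)X+rtw\big), \]
which joins $\exp_pX$ to $\gamma(t)$. Then $L(X,t)\geq\ell(t)$ whenever $\exp_pX\in\overline{U_1}$, with equality at $(0,0)$. In particular $\partial_tL(0,0)=\ell'(0)$. Since the curvature is nonnegative, the second variation formula gives $\frac{d^2}{dt^2}\big|_0L(tv,t)\leq0$. As $\ell''(0)>0$, it follows that $v\neq0$.

Put $t(X)=\langle X,v\rangle/|v|^2$ and $F(\exp_pX)=\ell(t(X))-L(X,t(X))$. Then $F\leq0$ on $U_1$, $F(p)=0$, $\nabla F(p)=\nu$ and $\nabla^2F(v,v)\geq\ell''(0)>0$. This contradicts Lemma~\ref{barrier}.
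\end{proof}

Suppose that $U$ has a second component~$U_2$. By Lemma~\ref{concave}, the positive function $f$ is constant on the leaves in~$U_2$. In particular it is invariant there under the flow $\Phi_t$ of~$T$. The elliptic points of $U_2$ form a nonempty open set, so $f$ is differentiable at one of them, say~$p$. Then $\nabla f(\Phi_tp)$ exists, is a unit vector in $\D$, and satisfies $\nabla f(p)=J(t)^*\nabla f(\Phi_tp)$. But $J(t)^{-1}=(I-tC_T(0))^{-1}\to0$ as $t\to\infty$, a contradiction. Hence $U$ is connected.

If $U=\varnothing$, then $\N$ is parallel and (a) holds. Assume $U\neq\varnothing$. The curvature of the induced connection on $\N$ has components $\pm(\langle C_SX,C_{S'}Y\rangle-\langle C_SY,C_{S'}X\rangle)$. These vanish, since $C_S$ and $C_{S'}$ are linearly dependent. As $M$ is simply-connected, a basis of $\Z$ at one point extends to sections of $\N$ that are parallel for this connection. By Lemma~\ref{parallel} and the connectedness of $U$, they lie in $\ker C$ everywhere. So they are parallel vector fields, and $M=N^3\times\R^{n-3}$ by de Rham's theorem. The factor $N$ is irreducible because $C\neq0$.

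The elliptic set of $N$ is invariant under $\Phi_t$, and on it $T(\tr C_T^{-1})=-2$ by~\eqref{riccati}. So the images $\Phi_j(B)$, $j=1,2,\dots$, of a small ball $B$ in this set are disjoint. They lie within distance $j$ of $B$, and their volumes $\int_B\det(I-jC_T)$ grow like~$j^2$. Thus $N$ has Euclidean volume growth. Finally, $T(s)=s\tr C_T$ \cite[Lem.~2.1]{GG}. Hence $s(\Phi_tp)=s(p)/\det J(t)=O(t^{-2})$ for $p\in B$. This proves Theorem~\ref{zero}.

\begin{proof}[Proof of Corollary~\ref{decay}]
In case (b), $\gamma$ leaves every compact set because $s(\gamma(t))\to0$, and $d_o^2s$ is bounded along it. So (a) holds. The surface $\Sigma$ is compact, since by Sturm comparison a ray in $\Sigma$ would have conjugate points. The last assertion follows from Theorem~\ref{example}.
\end{proof}

\section{Manifolds with $0$-conullity at most $3$}

In this section we prove Theorem~\ref{bounded}. The Ricci flow would make the top Lipschitz--Killing curvature of an irreducible example positive. We show that this curvature can neither be created nor come in from infinity.

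For symmetric tensors $A_1,\dots,A_k$, set
\[ [R^j,A_1,\dots,A_k]=\delta^{a_1\dots a_{2j}c_1\dots c_k}_{b_1\dots b_{2j}d_1\dots d_k}\prod_{l=1}^jR_{a_{2l-1}a_{2l}}{}^{b_{2l-1}b_{2l}}\prod_{l=1}^k(A_l)_{c_l}^{d_l}. \]
Here $\delta$ is the generalized Kronecker symbol, and $R_{ab}{}^{ab}$ (no sum) is a sectional curvature. If the curvature operator and the $A_l$ are nonnegative, then diagonalizing them writes this bracket as a sum of squared norms of wedge products. So it is nonnegative.

Put $L_j=[R^j]$ and $p_j=[R^j,\Ric]$, and define the symmetric tensor $P_j$ by $\langle P_j,A\rangle=[R^j,\Ric,A]$. Then $\tr P_j=(n-2j-1)p_j$. For a variation $\dot g=h$, the usual formula for $\dot R$ gives (cf.~\cite{Lo})
\[ \dot L_j=-2j\,\delta^{ab\cdots}_{cd\cdots}\,\nabla_a\nabla^ch_b^d\,R\cdots R-j\,\delta^{ab\cdots}_{cd\cdots}\,R_{ab}{}^{ed}h_e^c\,R\cdots R. \]
By Laplace expansion of $\delta$, the last term, with its sign, is $\frac12([R^j,h]-L_j\tr h)$. By the second Bianchi identity, the first term is a double divergence. So under the Ricci flow,
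\begin{equation}\label{lk}
\partial_t(L_j\,dv)=(4j\dv\dv P_{j-1}-p_j)\,dv.
\end{equation}

We use Petrunin's estimate~\cite{Pe}: in a complete $n$-manifold of nonnegative sectional curvature,
\begin{equation}\label{petrunin}
\int_{B(x,r)}s\leq c(n)\,r^{n-2}\qquad\text{for all $x$ and $r$.}
\end{equation}

\begin{lem}\label{little}
Let $M$ be complete and noncompact, of dimension $n\geq3$ and nonnegative sectional curvature. Suppose that $R$ and each of its covariant derivatives are bounded. Then $\int_{B(o,r)}p_1=o(r^{n-2})$.
\end{lem}

\begin{proof}
Let $\lambda_1\geq\lambda_2\geq\cdots$ be the Ricci eigenvalues. Then
\[ 0\leq p_1=2s^2-4|\Ric|^2\leq2s^2-2(\lambda_1+\lambda_2)^2\leq4ns\lambda_3. \]
By \eqref{petrunin}, it suffices to show that $\int_{B(o,r)\cap Z}s=o(r^{n-2})$, where $Z=\{\lambda_3\geq\varepsilon\}$ and $\varepsilon>0$ is arbitrary.

Suppose not. Then, for some $r_i\to\infty$, the rescaled spaces $(r_i^{-1}M,o)$ converge to an Alexandrov space $X$, and the measures $r_i^{2-n}s\,dv|_Z$ converge to a nonzero measure~$\mu$. By \eqref{petrunin}, $\mu(B(x,r))\leq c(n)r^{n-2}$. So the support of $\mu$ has Hausdorff dimension at least $n-2$. For each $\delta>0$, the points of $X$ without an $(n-2,\delta)$-strainer form a set of dimension at most $n-3$ \cite[\S10]{BGP}. Hence the support contains strained points.

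Lifting the strainers, we find $x_i\in Z$ with $(n-2,\delta_i)$-strainers in $M$, where $\delta_i\to0$ and the lengths tend to infinity. An open manifold of bounded nonnegative curvature has positive injectivity radius~\cite{Sha}. So $(M,x_i)$ subconverges smoothly to a manifold with $n-2$ orthogonal lines through its base point. This limit splits off $\R^{n-2}$, so it has $\lambda_3=0$. This contradicts $x_i\in Z$.
\end{proof}

Let $M$ be as in Theorem~\ref{bounded}. At most one de Rham factor is nonflat, since two would give conullity at least~$4$ somewhere. So we assume that $M$ is irreducible with $n\geq4$, and derive a contradiction. Put $m=\lfloor n/2\rfloor$. At each point, $R$ is supported on a $3$-dimensional subspace. Hence the curvature operator is nonnegative, and $L_j=0$ for $j\geq2$.

There is a complete Ricci flow $g_t$, $0\leq t\leq t_0$, starting at $g$, with bounded nonnegative curvature operator and with bounded derivatives of curvature for each $t>0$ \cite{Shi,CLN}. We apply Hamilton's strong maximum principle \cite[\S8]{H1}, \cite[Ch.~6]{CLN}. After decreasing $t_0$, the image of the curvature operator for $t>0$ is parallel, and it is independent of $t$ in Uhlenbeck's trivialization. Letting $t\to0$, we see that it is parallel for $g$ and contains the holonomy algebra of~$g$.

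The metric $g$ is not Einstein, since its Ricci tensor is nonzero and degenerate. By Berger's classification its holonomy group is $SO(n)$ or $U(n/2)$. Both holonomy algebras contain a form of rank $2m$. Hence $L_m>0$ at time $t_0$, and if $n$ is odd the curvature operator is then positive definite. If $M$ is compact this is already a contradiction, since $\int L_m$ is nonincreasing by~\eqref{lk}.

Let $M$ be noncompact. We localize by convex functions, an idea used for the Ricci flow in~\cite{CW}. The function
\[ b_t(x)=\limsup_{y\to\infty}\big(d_t(o,y)-d_t(x,y)\big) \]
is convex and $1$-Lipschitz for $g_t$, being a supremum of horofunctions. By Toponogov's theorem, $b_0/d_o\to1$ at infinity. By \cite[\S17]{H2}, there is $c_0$ such that $0\leq d_t-d_{t'}\leq c_0(t'-t)$ for $t\leq t'$. So $u_t=b_t+c_0t$ is Lipschitz and nondecreasing in $t$, and $\{u_t\leq r\}\subset B_t(o,2r)$ for large~$r$. Put
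\[ Q_j(r)=\int_0^{t_0}\int_{\{u_t\leq r\}}p_j\,dv_t\,dt. \]
Lemma~\ref{little}, estimate \eqref{petrunin} and dominated convergence give $Q_1(r)=o(r^{n-2})$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\chi(u_t/r)$ is nonincreasing in~$t$. Since $P_{j-1}\geq0$ and $u_t$ is convex,
\[ \int\chi(u_t/r)\dv\dv P_{j-1}\leq\frac{\sup|\chi''|}{r^2}\int_{\{u_t\leq2r\}}\tr P_{j-1}. \]
For smooth $u_t$ this is integration by parts, and the general case follows by Greene--Wu approximation~\cite{GW}. Multiply \eqref{lk} by $\chi(u_t/r)$ and integrate. For $2\leq j\leq m$ the initial term vanishes, so
\[ \int_{\{u_{t_0}\leq r\}}L_j\,dv_{t_0}+Q_j(r)\leq\mathrm{const}\cdot r^{-2}Q_{j-1}(2r). \]
By induction, $\int_{\{u_{t_0}\leq r\}}L_m\,dv_{t_0}=o(r^{n-2m})$. If $n=2m$, this contradicts $L_m>0$.

If $n=2m+1$, work at time $t_0$, and put $u=u_{t_0}-\min u_{t_0}$. Define $E$ by $\langle E,A\rangle=[R^m,A]$. This tensor is positive definite and divergence-free, with trace~$L_m$. As $u$ is convex, $\int E(\nabla u,\nabla f)\leq0$ for every Lipschitz $f\geq0$ of compact support. Taking $f=\min(u,1)\chi(u/r)$, we get
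\[ \int_{\{u<1\}}E(\nabla u,\nabla u)\leq\frac{\sup|\chi'|}r\int_{\{u\leq2r\}}L_m\longrightarrow0. \]
So $u$ is locally constant on $\{u<1\}$, and hence $u\equiv0$. But $u$ is proper. This proves Theorem~\ref{bounded}.

\section{Manifolds with $(-1)$-nullity and finite volume}

In this section we prove Theorem~\ref{minus}. Recurrence is used as in \cite{SW,GG}, but only for tensors. The connection below plays the role of Kanai's connection for Anosov flows~\cite{Ka}.

Let $T$ be a unit geodesic vector field with dual form $\theta$, and put $C=-\nabla T$. Then
\begin{equation}\label{hat}
\hat\nabla_XY=\nabla_XY-\langle CX,Y\rangle T+\theta(Y)CX
\end{equation}
is a metric connection with $\hat\nabla T=0$. For $Z\perp T$, its curvature is
\begin{equation}\label{gauss}
\hat R(X,Y)Z=(R(X,Y)Z)^h+\langle CY,Z\rangle CX-\langle CX,Z\rangle CY,
\end{equation}
where $h$ denotes projection to $T^\perp$.

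\subsection{The models}

For $\mathrm{Sol}_k$, the nullity and the compact quotients are given in \cite[\S\S4--5]{GG}.

On $T^1H^{k+1}$, let $D$ be the induced connection on $v^\perp$. The structure equations of $H^{k+1}$ read
\[ d\theta=\langle y\wedge x\rangle,\qquad d^Dx=\theta\wedge y,\qquad d^Dy=\theta\wedge x. \]
Identify the tangent bundle with $\R\oplus v^\perp\oplus v^\perp$ by means of $(\theta,x,y)$. Put $T=(1,0,0)$, $C(\theta,x,y)=-(0,y,x)$ and $\hat\nabla=d\oplus D\oplus D$. This connection preserves $g_\mu$ and has torsion $d\theta\otimes T-\theta\wedge C$. Since $(1+\mu)-\mu=1$, we have
\[ g_\mu(CX,Y)-g_\mu(CY,X)=-d\theta(X,Y). \]
So the metric connection $\nabla$ defined by \eqref{hat} is torsion-free, and it is the Levi-Civita connection of~$g_\mu$. Hence $\nabla T=(0,y,x)$ and $R(\cdot,\cdot)T=\theta\wedge(0,x,y)$. This says that $T\in\N_{-1}$.

The plane spanned by $(0,\xi,0)$ and $(0,0,\xi)$ is $C$-invariant, $C$ has determinant $-1$ on it, and $\hat R$ vanishes on it. By \eqref{gauss} its curvature is $+1$, so $g_\mu$ is not hyperbolic. Unit tangent bundles of closed hyperbolic manifolds are compact quotients. That $\nu_{-1}=1$ follows from the next subsection.

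\subsection{The classification}

Assume that $M$ does not have constant curvature $-1$, so that $\D\neq0$ on~$\Omega$. The unit sphere bundle $\mathcal S$ of $\N|_\Omega$ has finite volume. The leafwise geodesic flow $\Phi_t$ on $\mathcal S$ preserves the Liouville measure of each leaf, so its Jacobian is
\[ \det J(t)=\det(\cosh t\,I-\sinh t\,C_T). \]
This is a positive Laurent polynomial in $e^t$ whose integral over $\mathcal S$ is independent of~$t$. By Fatou's lemma, almost everywhere it does not tend to infinity as $t\to\infty$ or as $t\to-\infty$. Hence $\det J\equiv1$. It follows that $\D$ has even rank $2k$, and that for each $T\in\mathcal S$ the eigenvalues of $C_T$ are $\pm1$, each with multiplicity~$k$.

By Poincar\'e's theorem, a dense set of points of $\mathcal S$ is recurrent in both time directions. Along their orbits, no continuous function tends to infinity in either direction. We use this four times, each time extending the conclusion by continuity.

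First, suppose there is a unit $S\in\N$ orthogonal to~$T$. Then $C_S(0)$ is invertible and $J(t)$ has the eigenvalue $e^{-t}$. So $|C_S(t)|\to\infty$ by~\eqref{solution}, which is impossible. Hence $\nu_{-1}=1$ on $\Omega$, and $\mathcal S$ is a double covering of~$\Omega$. We work on it and write $C=C_T$.

Second, \eqref{solution} gives $C(t)\mp I=e^{\pm t}J(t)^{-1}(C(0)\mp I)$. A nontrivial Jordan block for the eigenvalue $\pm1$ would make this grow at least like $e^{2|t|}$ as $t\to\pm\infty$. Hence $\D=E_+\oplus E_-$ with $C=\pm I$ on~$E_\pm$. So $J(t)=e^{\mp t}I$ on $E_\pm$, and $\hat\nabla_TC=0$ by~\eqref{riccati}.

By \eqref{gauss}, $\hat R(T,\cdot)=0$. Let $X$, $Y$ be local vector fields commuting with~$T$. Then $\hat\nabla_T\hat\nabla_XC=0$, and the second Bianchi identity gives $\hat\nabla_T(\hat R(X,Y))=0$. So for unit vectors $X,Y\in E_\pm$ at $p$,
\[ |\hat\nabla C|(\Phi_tp)\geq e^{\pm t}|\hat\nabla_XC|,\qquad|\hat R|(\Phi_tp)\geq e^{\pm2t}|\hat R(X,Y)|. \]
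The last two uses of recurrence give $\hat\nabla C=0$ and $\hat R(E_+,E_+)=\hat R(E_-,E_-)=0$.

Now let $X,Y\in E_+$ and $Z,W\in E_-$. The first Bianchi identity for $R$, together with \eqref{gauss}, yields
\[ \hat R(Y,Z)X-\hat R(X,Z)Y=2\langle Y,Z\rangle X-2\langle X,Z\rangle Y. \]
Since $E_+$ is parallel, $X\mapsto\hat R(X,Z)|_{E_+}$ is a linear map $\Gamma:E_+\to\mathfrak{so}(E_+)$. Such a map is determined by the values $\Gamma_XY-\Gamma_YX$. Let $P:E_-\to E_+$ be the orthogonal projection. We obtain the first formula below, and the second follows in the same way:
\begin{equation}\label{curv}
\begin{aligned}
\hat R(X,Z)Y&=2\langle X,Y\rangle PZ-2\langle Y,Z\rangle X,\\
\hat R(Z,X)W&=2\langle Z,W\rangle P^*X-2\langle W,X\rangle Z.
\end{aligned}
\end{equation}
As $\hat R(X,Z)$ is skew-symmetric, it follows that
\[ \langle X,Y\rangle\langle PZ,PW\rangle=\langle Z,W\rangle\langle P^*X,P^*Y\rangle. \]
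Thus $P^*P=\tau^2I$, where $\tau\in[0,1)$ is locally constant.

The pair $(k,\tau)$ determines $(T_pM,g,T,C)$ up to isomorphism. By \eqref{hat} and~\eqref{curv}, the torsion and curvature of $\hat\nabla$ are determined by the parallel tensors $g$, $T$, $C$, so they are parallel. For such connections, a linear isomorphism matching torsion and curvature is the differential of a local affine map \cite[Ch.~VI, Thm.~7.4]{KN}. Since $\hat\nabla$ is metric, $(k,\tau)$ determines the metric up to local isometry.

All of this applies to the compact quotients of the models. We have $\tau=0$ for $\mathrm{Sol}_k$. For $g_\mu$ we have $E_\pm=\{(0,\xi,\mp\xi)\}$, so $\tau=1/(1+2\mu)$. These values exhaust $[0,1)$, so each component of $\Omega$ is locally isometric to a model. At a boundary point of that component, the curvature tensor would still be orthogonally equivalent to that of the model, and the point would lie in~$\Omega$. Hence $\Omega=M$, and Theorem~\ref{minus} is proved.

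\begin{thebibliography}{BKV}

\bibitem[BFZ]{BFZ} R. Bryant, L. Florit and W. Ziller, \emph{Curvature homogeneous hypersurfaces in space forms}, preprint, 2024.

\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992).

\bibitem[BKP]{BKP} D. E. Blair, T. Koufogiorgos and B. J. Papantoniou, \emph{Contact metric manifolds satisfying a nullity condition}, Israel J. Math. \textbf{91} (1995).

\bibitem[BKV]{BKV} E. Boeckx, O. Kowalski and L. Vanhecke, \emph{Riemannian manifolds of conullity two}, World Scientific, 1996.

\bibitem[Bo]{Bo} E. Boeckx, \emph{A full classification of contact metric $(k,\mu)$-spaces}, Illinois J. Math. \textbf{44} (2000).

\bibitem[Br]{Br} T. G. Brooks, \emph{Non-negative curvature and conullity of the curvature tensor}, arXiv:1903.07582.

\bibitem[CLN]{CLN} B. Chow, P. Lu and L. Ni, \emph{Hamilton's Ricci flow}, Amer. Math. Soc., 2006.

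\bibitem[CW]{CW} E. Cabezas-Rivas and B. Wilking, \emph{How to produce a Ricci flow via Cheeger--Gromoll exhaustion}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[FZ1]{FZ1} L. Florit and W. Ziller, \emph{Manifolds with conullity at most two as graph manifolds}, arXiv:1611.06572.

\bibitem[FZ2]{FZ2} L. Florit and W. Ziller, \emph{Geometric graph manifolds with non-negative scalar curvature}, arXiv:1705.04208.

\bibitem[GG]{GG} C. Gorodski and F. Guimar\~aes, \emph{The $\kappa$-nullity of Riemannian manifolds and their splitting tensors}, arXiv:2204.04551.

\bibitem[GW]{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979).

\bibitem[H1]{H1} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986).

\bibitem[H2]{H2} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995.

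\bibitem[He]{He} J. Hebda, \emph{Curvature and focal points in Riemannian foliations}, Indiana Univ. Math. J. \textbf{35} (1986).

\bibitem[Ka]{Ka} M. Kanai, \emph{Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations}, Ergodic Theory Dynam. Systems \textbf{8} (1988).

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, vol.~I, Interscience, 1963.

\bibitem[Lo]{Lo} D. Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. \textbf{12} (1971).

\bibitem[Ma]{Ma} R. Maltz, \emph{The nullity spaces of curvature-like tensors}, J. Differential Geom. \textbf{7} (1972).

\bibitem[Pe]{Pe} A. Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. \textbf{20} (2009).

\bibitem[Sha]{Sha} V. A. Sharafutdinov, \emph{The radius of injectivity of a complete open manifold of nonnegative curvature}, Dokl. Akad. Nauk SSSR \textbf{231} (1976).

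\bibitem[Shi]{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989).

\bibitem[SW]{SW} B. Schmidt and J. Wolfson, \emph{Three-manifolds with constant vector curvature}, Indiana Univ. Math. J. \textbf{63} (2014).

\bibitem[VH]{VH} J. Van Hook, \emph{On the geometry of conullity two manifolds}, arXiv:2305.06381.

\end{thebibliography}

\end{document}
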